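\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The Weinstock inequality in the sphere]{The Weinstock inequality for convex domains\\ in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $n\geq12$ geodesic balls are the only maximizers of the first Steklov eigenvalue among convex domains of $\Sph^n$ with given boundary area. No assumption is made on the size or smoothness of the domain. This answers the spherical part of Open Question~4.27 of Colbois, Girouard, Gordon and Sher in these dimensions. The proof replaces radial test functions by the harmonic extension of the position vector, whose energy we bound sharply by means of a forced mean curvature flow. In every dimension $n\geq3$ we also prove the inequality when the comparison ball has radius at most $\pi/6$.
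\end{abstract}

\maketitle

\section{Introduction}

Consider a relatively compact Lipschitz domain $\Omega$ in a Riemannian manifold, with boundary $\Sigma$ and outer unit normal $\nu$. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$ are the numbers $\sigma$ for which some nontrivial $u$ solves
\[
 \Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\Sigma .
\]
The first positive one is the largest constant such that
\begin{equation}\label{eq:rayleigh}
 \sigma_1(\Omega)\int_\Sigma u^2\dd\mu\leq\int_\Omega|\nabla u|^2\dd v
 \qquad\text{whenever } u\in H^1(\Omega),\ \int_\Sigma u\dd\mu=0 .
\end{equation}

Weinstock's theorem \cite{Weinstock} says that the disk has the largest $\sigma_1$ of all simply connected plane domains with the same perimeter. In $\mathbb R^n$, $n\geq3$, the ball is optimal at fixed volume \cite{Brock}, but at fixed boundary area it is not optimal even among contractible domains \cite{FS19}. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} showed that it is optimal among convex domains; see also \cite{KW}. Open Question~4.27 of the survey \cite{CGGS} asks for the same result in hyperbolic space and in the sphere.

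The hyperbolic part is now settled. Gu, Li and Wan \cite{GLW1} treated $n\geq4$, and the case $n=3$ is proved by Sun, Wang and Wang \cite{SWW} and by Gu, Li and Wan \cite{GLW2}. Gao, Wei and Zhou \cite{GWZ} extended the Euclidean and hyperbolic results to outward-minimizing domains. This paper concerns the spherical part.

A nonempty open set $\Omega\subset\Sph^n$ is a \emph{convex domain} if the cone $\{tx:t>0,\ x\in\Omega\}$ is convex in $\mathbb R^{n+1}$. Hemispheres and lunes are included. For such a domain there are unique radii $0<R_0\leq R\leq\pi/2$ with
\begin{equation}\label{eq:radii}
 |\partial B(R)|=|\partial\Omega|,\qquad |B(R_0)|=|\Omega|,
\end{equation}
where $B(r)$ is a geodesic ball of radius $r$. We put $\Omega^*=B(R)$.

\begin{conjecture}[Spherical part of {\cite[Open Question~4.27]{CGGS}}]\label{conj}
Every convex domain $\Omega\subset\Sph^n$ satisfies $\sigma_1(\Omega)\leq\sigma_1(\Omega^*)$, with equality only for geodesic balls.
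\end{conjecture}

For $n=2$ the inequality follows from Weinstock's conformal argument. For $n\geq3$ we know of no published proof in any dimension. Positive curvature changes the problem: Castillon and Ruffini \cite{CR} showed that without convexity even the fixed-volume inequality, which holds in $\mathbb R^n$ and $\mathbb H^n$ \cite{Brock,BS}, fails in $\Sph^n$. The closest positive result is due to Acampora, Celentano, Cristoforoni, Nitsch and Trombetti \cite{ACCNT}. They showed that balls maximize the lowest Robin eigenvalue with negative parameter among spherical convex sets of given perimeter, a problem with no orthogonality condition.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq12$ and let $\Omega\subset\Sph^n$ be a convex domain. Then
\[
 \sigma_1(\Omega)\leq\sigma_1(\Omega^*),
\]
and the inequality is strict unless $\Omega$ is a geodesic ball.
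\end{theorem}

We deduce it from a sharp energy inequality. Let $x\colon\Sph^n\to\mathbb R^{n+1}$ be the position vector, and let
\begin{equation}\label{eq:E}
 \cE(\Omega)=\min\Big\{\int_\Omega|\nabla U|^2\dd v:\ U-x\in H^1_0(\Omega;\mathbb R^{n+1})\Big\}
\end{equation}
be the energy of the harmonic extension of $x|_\Sigma$.

\begin{theorem}\label{thm:energy}
Let $n\geq12$ and let $\Omega\subset\Sph^n$ be a convex domain. Then
\begin{equation}\label{eq:energy}
 \cE(\Omega)\leq\cF(\Omega):=\sigma_1(\Omega^*)\,|\partial\Omega|\sin^2R_0 .
\end{equation}
\end{theorem}

Geodesic balls give equality in \eqref{eq:energy}. Theorem~\ref{thm:main} follows because the variance of $x$ on the boundary of a convex domain is at least $\sin^2R_0$; see Lemma~\ref{lem:centre}.

The restriction $n\geq12$ comes from the numerical inequalities of Lemma~\ref{lem:numerical}. For $3\leq n\leq11$ we do not prove the whole conjecture. A separate argument gives the following part of it, in which only the boundary area, and not the diameter, is restricted.

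\begin{theorem}\label{thm:small}
The conclusion of Theorem~\ref{thm:main} also holds if $n\geq3$ and $R\leq\pi/6$, and if $n\geq7$ and $R\leq\pi/4$.
\end{theorem}

\begin{remark}
The proofs in \cite{BFNT,KW,GLW1,SWW,GLW2,GWZ} insert the eigenfunctions of a suitably centred ball into \eqref{eq:rayleigh} and use inverse mean curvature flow. In the sphere, the energy density of these functions increases with the radius, so mass transplantation has the wrong sign. Moreover, that flow ends at an equator whose pole need not be the chosen centre.

The quantity $\cE$ needs no centre. We contract $\Sigma$ with speed $H+\alpha$, where $H$ is the mean curvature and $\alpha$ is a dimensional constant, and show that $\cE-\cF$ cannot decrease while it is positive. The main error term is the variance of the field $\cos R\,x-\sin R\,\nu$, which on a ball is constant and equal to the centre. By Lichnerowicz's inequality on $\Sigma$, this variance is controlled by the excess rate at which the flow loses area. The idea of proving an isoperimetric inequality along a contracting flow goes back to Topping \cite{Topping} and Schulze \cite{Schulze}.
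\end{remark}

Section~\ref{sec:prelim} contains notation, quoted results and the flow. Section~\ref{sec:radial} studies the eigenvalue of a ball, and Section~\ref{sec:moments} estimates boundary averages of $x$ and $\nu$. Theorems~\ref{thm:main} and~\ref{thm:energy} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:small} in Section~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

From now on $n\geq3$ and $m=n-1$. We write $S(r)=\partial B(r)$, so that $|S(r)|=|\Sph^m|\sin^mr$, and $a_\pm=\max\{\pm a,0\}$. A dot denotes the inner product of $\mathbb R^{n+1}$, and $\av{f}=|\Sigma|^{-1}\int_\Sigma f\dd\mu$. If $\Sigma$ is smooth, $\II=\nabla\nu$ is its Weingarten map and $H=\operatorname{tr}\II$. The position vector satisfies
\begin{equation}\label{eq:position}
 |\nabla x|^2=n,\quad \Delta x=-nx\ \text{ on }\Sph^n,\qquad \Delta_\Sigma x=-mx-H\nu\ \text{ on }\Sigma .
\end{equation}
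In particular $\cE(\Omega)\leq n|\Omega|$.

The ratio $\varphi(r)=|B(r)|/|S(r)|$ solves
\begin{equation}\label{eq:phi}
 \varphi'+m\varphi\cot r=1,\qquad \varphi''+m\varphi'\cot r=\frac{m\varphi}{\sin^2r}.
\end{equation}
Thus $\varphi(r)\theta_i$ is harmonic in polar coordinates $(r,\theta)$. Separation of variables gives (see \cite{BS})
\begin{equation}\label{eq:sigma}
 \sigma(r):=\sigma_1(B(r))=\frac{\varphi'(r)}{\varphi(r)},\qquad
 \sigma'=\frac m{\sin^2r}-\sigma^2-m\sigma\cot r .
\end{equation}

We use the following classical facts.
\begin{itemize}
\item \emph{Crofton's formula} \cite[3.2.48]{Federer}. The area of an $m$-rectifiable subset of $\Sph^n$ is a fixed multiple of the mean number of its intersections with a great circle. Hence a convex domain has $|\Sigma|\leq|\Sph^m|$, and $R$ in \eqref{eq:radii} is well defined.
\item \emph{The isoperimetric inequality} \cite{Schmidt}. We have $R_0\leq R$, with equality only for balls.
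\item \emph{Mass transplantation} \cite{Weinberger}. Among sets of given volume, the centred ball minimizes the integral of a strictly increasing radial function. It is the only minimizer up to null sets.
\end{itemize}

A convex domain lies in an open hemisphere and has Lipschitz boundary. We call it \emph{regular} if $\Sigma$ is smooth and $\II>0$. By \cite{dCW}, every closed connected immersed hypersurface with $\II>0$ bounds a regular domain whose closure lies in an open hemisphere. In particular $R<\pi/2$ for regular domains. Central projection shows that every convex domain is an increasing union of regular ones. The volumes then converge and the boundary measures converge weakly.

On the boundary of a regular domain the Gauss equation gives sectional curvature at least $1$. Lichnerowicz's eigenvalue bound therefore yields
\begin{equation}\label{eq:poincare}
 m\av{|u-\av u|^2}\leq\av{|\nabla_\Sigma u|^2}.
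\end{equation}
We also need two inequalities of Makowski and Scheuer.

\begin{theorem}[{\cite[Theorem~1.5]{MS}}]\label{thm:MS}
A regular domain in $\Sph^n$ satisfies $\av H\geq m\cot R$. If $n\geq4$, it also satisfies
\[
 \av{H^2-|\II|^2}\geq m(m-1)\cot^2R .
\]
\end{theorem}

The next lemma is all we need to know about the flow. Its proof is Tso's argument \cite{Tso}.

\begin{lemma}\label{lem:flow}
Let $\alpha>0$ and let $\Omega$ be regular. The maximal solution of
\begin{equation}\label{eq:flow}
 \partial_tx=-(H+\alpha)\nu,\qquad 0\leq t<T,
\end{equation}
starting from $\Sigma$ bounds a decreasing family of regular domains $\Omega_t$, and $|\Omega_t|\to0$ as $t\to T$.
\end{lemma}

\begin{proof}
The equation is parabolic, and Simons' identity gives
\[
 (\partial_t-\Delta_\Sigma)\II=(|\II|^2-m)\II+\alpha\II^2+(2H+\alpha)\,\mathrm{Id}.
\]
By the tensor maximum principle \cite{Hamilton}, the condition $\II>0$ is preserved.

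Suppose that $|\Omega_t|$ does not tend to zero. Then all $\Omega_t$ contain a fixed ball, with centre $o$ say. The volume decreases at a definite rate, so $T<\infty$. Moreover $u:=-\nu\cdot o\geq2u_0$ for some constant $u_0>0$. With $f=H+\alpha$ we have
\[
 (\partial_t-\Delta_\Sigma)f=(|\II|^2+m)f,\qquad
 (\partial_t-\Delta_\Sigma)u=|\II|^2u-(f+H)\,x\cdot o .
\]
At a spatial maximum of $f/(u-u_0)$ it follows that
\[
 \partial_t\log\frac f{u-u_0}\leq m+\frac{2f-u_0|\II|^2}{u-u_0}.
\]
Since $|\II|^2\geq H^2/m$ and $u_0\leq u-u_0\leq1$, this is negative when $H$ is large. Hence $|\II|\leq H$ is bounded on $[0,T)$. The usual higher derivative estimates, as in \cite{Huisken}, extend the solution past $T$, a contradiction.
\end{proof}

\section{Radial estimates}\label{sec:radial}

For $R\in(0,\pi/2]$ we use the abbreviations
\begin{equation}\label{eq:notation}
\begin{gathered}
 s=\sin R,\qquad c=\cos R,\qquad w=s\,\sigma(R),\\
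 b=1-wc,\qquad p=\frac{w-c}{s},\qquad \Theta=m-w^2 .
\end{gathered}
\end{equation}
By \eqref{eq:phi} and \eqref{eq:sigma},
\begin{equation}\label{eq:meaning}
 \frac{\varphi(R)}{s}=\frac1{w+mc},\qquad
 \Big(\log\frac{\varphi(R)}{s}\Big)'=p,\qquad
 \big(\sigma(R)|S(R)|\big)'=\frac{\Theta}{s^2}|S(R)| .
\end{equation}

\begin{lemma}\label{lem:k}
We have $0<b\leq1$, and $k:=(w^2-1)/b$ satisfies
\begin{equation}\label{eq:k}
 \tfrac12(n-2)\leq k\leq\tfrac23(n-2).
\end{equation}
Consequently $0\leq p\leq\tan R$, $p'\geq0$, $b\leq s^2$, and
\begin{equation}\label{eq:kcons}
 \Theta=n-2-kb,\qquad w^2s^2=b(k+2-b)\geq\tfrac12nb .
\end{equation}
\end{lemma}

\begin{proof}
We use a comparison principle, which follows by multiplying with an integrating factor. If $g(0+)=0$ and $g'+ag\geq0$ on $(0,\pi/2]$, where $a$ is continuous there and nonnegative near $0$, then $g\geq0$. A strict differential inequality gives $g>0$.

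As $R\to0$ we have $w\to1$ and $b\to0$. Equation \eqref{eq:sigma} becomes
\[
 sw'=(n-2)b-(w^2-1),\qquad sb'=ws^2-c\,sw'=2ws^2-(w+mc)b .
\]
Since $w>0$, this gives $0<b\leq1$. For a constant $j>0$ let $g=w^2-1-jb$. Then
\[
 sg'=(2w+jc)\big((n-2-j)b-g\big)-jws^2 .
\]
Multiply by $w$, and use $w(2w+jc)=2g+2+j+jb$ and $w^2s^2=g+b(j+2-b)$. The result is
\[
 ws\,g'+ag=b\big[(2+j+jb)(n-2-j)-j(j+2-b)\big],
\]
where $a=w(2w+jc)+j-2(n-2-j)b$ tends to $2+2j$ as $R\to0$. For $j=\frac12(n-2)$ the square bracket equals $j(j+1)b\geq0$. For $j=\frac23(n-2)$ it equals $-\frac12j(j+2)(1-b)\leq0$. This proves \eqref{eq:k}.

Now \eqref{eq:kcons} follows from $w^2=1+kb$ and $wc=1-b$. Since $w\geq1$ and $wc\leq1$, we have $0\leq p\leq\tan R$ and $s^2-b=c(w-c)\geq0$. Finally $p'=\sigma'+s^{-2}=(m-k)b/s^2\geq0$.
\end{proof}

The next two inequalities say that the gain along the flow exceeds the errors.

\begin{lemma}\label{lem:numerical}
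Let $n\geq12$ and $0<R<\pi/2$. Put $\rho=\sqrt{n/2}\,\cot R$ and $\ell=\rho/(1+\rho)$. Then
\begin{align}
 \Theta-b&\geq(k+3)b\ell+8b\rho^2+2b(1-b)\rho,\label{eq:num1}\\
 (\Theta-b)\ell&\geq(k+2)b\ell\rho+4b\rho^2+2b(1-b)\rho.\label{eq:num2}
\end{align}
\end{lemma}

\begin{proof}
Let $t=\sqrt b$. Since $\cot R=(1-b)/(ws)$, \eqref{eq:kcons} gives
\[
 t\rho=\gamma(1-b),\qquad \gamma:=\sqrt{\frac n{2(k+2-b)}}\leq1 .
\]
Hence $\ell\leq(1-b)/(1+t-t^2)\leq1-b$. Both $k+3$ and $10$ are at most $n-2$. So the right side of \eqref{eq:num1} is at most
\[
 (1-b)\big[(k+3)b+10(1-b)\big]\leq(n-2)(1-b)\leq n-2-(k+1)b=\Theta-b .
\]

After division by $\ell$, the right side of \eqref{eq:num2} is
\[
 (1-t^2)\big[(k+2)\gamma t+t(1+\rho)(4\gamma+2t)\big].
\]
Here $t(1+\rho)\leq1+t-t^2\leq\frac54$. Since $(k+2)/\sqrt{k+1}$ increases with $k$,
\[
 (k+2)\gamma\leq\sqrt{\frac n2}\,\frac{k+2}{\sqrt{k+1}}
 \leq(n+1)\sqrt{\frac{2n}{3(2n-1)}}\leq0.59\,(n+1),
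\]
because $24/69<0.59^2$. It therefore suffices to show that
\[
 n-2-\frac{2n-1}3t^2-(1-t^2)\Big[5+\big(0.59\,(n+1)+2.5\big)t\Big]\geq0
 \qquad\text{for }0\leq t\leq1 .
\]
The coefficient of $n$ is $1-\frac23t^2-0.59\,t(1-t^2)\geq0$, so we may take $n=12$. The expression is then at least
\[
 5-\frac{51}5t-\frac83t^2+\frac{51}5t^3
 =\frac1{27}-\frac7{45}y+\Big(\frac{164}{15}+\frac{51}5t\Big)y^2,\qquad y=t-\frac23 .
\]
This is positive, since $(7/45)^2<4\cdot10/27$.
\end{proof}

\section{Boundary moment estimates}\label{sec:moments}

We start with a weighted perimeter inequality, whose proof needs no flow.

\begin{lemma}\label{lem:weighted}
Let $\Omega$ be a convex domain in the hemisphere centred at $e$, and let $r=\dist(e,\cdot)$. Let $g\in C^1[0,\pi/2]$ be nondecreasing with $g(a)=0$, where $0<a\leq\pi/2$. Then, with balls centred at $e$,
\[
 \int_\Sigma g(r)\dd\mu\geq\int_\Omega\big(g'+m\,g_+\cot r\big)\dd v-\int_{B(a)}g'\dd v .
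\]
\end{lemma}

\begin{proof}
The divergence theorem for $g_+\partial_r$ gives
\begin{equation}\label{eq:plus}
 \int_\Sigma g_+\dd\mu\geq\int_{\Omega\setminus B(a)}(g'+m\,g\cot r)\dd v .
\end{equation}
For the negative part we claim that $|\Sigma\cap B(t)|\leq|S(t)\setminus\Omega|$ for $t<\pi/2$.

Almost every great circle $L$ that meets $\Sigma$ does so transversally. Then $I=L\cap\Omega$ is an arc of length at most $\pi$, and $L\cap\Sigma$ consists of its two endpoints. The set $J=L\cap B(t)$ is empty or an arc of length less than $\pi$. If an endpoint of $I$ lies in $J$, move from it away from $I$ until reaching an end of $J$. Since $L\setminus I$ has length at least $\pi$, this end lies in $S(t)\setminus\Omega$. Different endpoints of $I$ lead to different ends of $J$. Crofton's formula now proves the claim.

It follows that
\[
 \int_\Sigma g_-\dd\mu=\int_0^ag'(t)\,|\Sigma\cap B(t)|\dd t\leq\int_{B(a)\setminus\Omega}g'\dd v .
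\]
Subtract this from \eqref{eq:plus}.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $\Omega$ be a convex domain. There is $e\in\overline\Omega$ such that $\av x=|\av x|\,e$ and $\Omega$ lies in the hemisphere centred at $e$. Moreover
\[
 |\av x|\leq\cos R_0,
\]
with equality only if $\Omega$ is a geodesic ball.
\end{lemma}

\begin{proof}
If $\av x=0$, then $\Sigma$ lies in the boundary of any hemisphere containing $\Omega$. So $\Omega$ is a hemisphere, and we take $e$ to be its centre.

Otherwise let $e=\av x/|\av x|$, which lies in $\overline\Omega$ by convexity. For a regular domain and $q\in\Omega$ we have $\nu\cdot q\leq0$ on $\Sigma$. Hence \eqref{eq:position} gives $m\av x\cdot q=-\av{H\,\nu\cdot q}\geq0$. By approximation, $e\cdot q\geq0$ for all $q\in\Omega$ in general. Lemma~\ref{lem:weighted} with $g=\cos R_0-\cos r$ now gives
\[
 |\Sigma|\big(\cos R_0-|\av x|\big)\geq\int_\Omega\sin r\dd v-\int_{B(R_0)}\sin r\dd v .
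\]
Mass transplantation within the hemisphere completes the proof.
\end{proof}

Now let $\Omega$ be regular. In addition to \eqref{eq:notation}, put
\begin{equation}\label{eq:notation2}
\begin{gathered}
 c_0=\cos R_0,\qquad \vartheta=\frac{\sin^2R_0}{s^2},\qquad \tau=1-\vartheta=\frac{c_0^2-c^2}{s^2},\\
 h=\frac H{m\cot R},\qquad \delta_1=\av{h-1},\qquad \delta_2=\av{(h-1)^2}.
\end{gathered}
\end{equation}
The isoperimetric inequality gives $\tau\geq0$, and Theorem~\ref{thm:MS} gives $\delta_1\geq0$. Consider the unit vector field $Y=cx-s\nu$ on $\Sigma$, and let
\[
 \bar Y=\av Y,\qquad \varepsilon=\av{|Y-\bar Y|^2}=1-|\bar Y|^2,\qquad \zeta=(x-\av x)\cdot\bar Y .
\]

\begin{lemma}\label{lem:eps}
If $n\geq4$, then
\begin{equation}\label{eq:eps}
 ms^2\tau\,\vartheta^{n/2}\leq\varepsilon\leq mc^2(\delta_2+2\delta_1),
 \qquad \av{\zeta^2}\leq\frac\varepsilon n .
\end{equation}
\end{lemma}

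\begin{proof}
By \eqref{eq:position}, $\int_\Sigma\nu\dd\mu=-n\int_\Omega x\dd v$. By mass transplantation this vector has length at most $n\int_{B(R_0)}\cos r\dd v=|S(R_0)|\sin R_0$. Thus $|\av\nu|^2\leq\vartheta^m\sin^2R_0$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:centre} give
\[
 \varepsilon\geq1-|\av x|^2-|\av\nu|^2\geq s^2\vartheta(1-\vartheta^m)
 =s^2\tau\sum_{j=1}^m\vartheta^j\geq ms^2\tau\,\vartheta^{n/2},
\]
where the last step is the arithmetic--geometric mean inequality.

Next, $\nabla_\Sigma Y=c\,\mathrm{Id}-s\,\II$. By \eqref{eq:poincare} and Theorem~\ref{thm:MS},
\begin{align*}
 m\varepsilon&\leq\av{mc^2-2csH+s^2|\II|^2}
 \leq mc^2\big(1-2\av h+m\av{h^2}-(m-1)\big)\\
 &=mc^2\big(m\delta_2+2(m-1)\delta_1\big).
\end{align*}
This gives the upper bound for $\varepsilon$.

Finally, the component of $Y-\bar Y$ along $x$ is $c-x\cdot\bar Y$, whose mean square is at least $\av{\zeta^2}$. The component tangent to $\Sigma$ is $-\nabla_\Sigma\zeta$, whose mean square is at least $m\av{\zeta^2}$ by \eqref{eq:poincare}. Hence $\varepsilon\geq n\av{\zeta^2}$.
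\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

In this section $n\geq12$. Up to the end of Proposition~\ref{prop:monotone}, $\Omega$ is a regular domain with
\begin{equation}\label{eq:bad}
 \cE(\Omega)\geq\cF(\Omega)=ws\,\vartheta\,|\Sigma| .
\end{equation}
The following quantities will appear in the derivative of $\cE-\cF$:
\[
 P=n-\vartheta\Theta-2wc_0\,\vartheta^{1-n/2},\qquad \beta=1-wc_0,\qquad
 \cB=P-2w(w-c)\vartheta+p^2-\frac{\beta_+^2}{s^2}.
\]
Note that $\beta\leq b$. We first show that \eqref{eq:bad} forces $R_0$ to be close to $R$.

\begin{lemma}\label{lem:pinch}
We have $\vartheta^{n/2}\geq(1-b/2)^2$, $\vartheta\Theta\geq\Theta-b$ and $P\leq(k+3)b$.
\end{lemma}

\begin{proof}
By \eqref{eq:meaning} and $p\geq0$, we have $\varphi(R_0)\leq\sin R_0/(w+mc)$. Therefore
\[
 ws\,\vartheta\leq\frac{n|\Omega|}{|\Sigma|}=n\varphi(R_0)\vartheta^{m/2}\leq\frac{ns\,\vartheta^{n/2}}{w+mc},
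\]
and so, by \eqref{eq:k},
\[
 \vartheta^{n/2-1}\geq\frac{w(w+mc)}n=1-\frac{m-k}n\,b\geq1-\frac b2 .
\]
This gives the first claim, as $n/(n-2)\leq2$. Since $\vartheta^{1-n/2}\geq1+\frac{n-2}2\tau$, it also gives $(n-2)\tau\leq b/(1-b/2)$. Together with $\Theta\leq(n-2)(1-b/2)$ this yields $\tau\Theta\leq b$, the second claim. Finally $P\leq n-\Theta+b-2wc=(k+3)b$.
\end{proof}

\begin{lemma}\label{lem:B}
We have $\cB+\beta_+\varepsilon/s^2\leq2b\varepsilon/s^2$.
\end{lemma}

\begin{proof}
Expanding and using $s^2\vartheta=1-c_0^2$, we find
\[
 w^2\vartheta-2w(w-c)\vartheta+p^2-\frac{\beta^2}{s^2}=-1+\frac{2wc_0(1-cc_0)}{s^2}.
\]
Also $2(1-cc_0)=s^2(2-\tau)+(c_0-c)^2$. Hence
\[
 \cB=m\tau+wc_0\Big[2-\tau+\frac{(c_0-c)^2}{s^2}-2\vartheta^{1-n/2}\Big]+\frac{\beta_-^2}{s^2}.
\]
Put
\begin{equation}\label{eq:d}
 d=b-\beta=w(c_0-c)=\frac{w^2s^2\tau}{wc+wc_0}.
\end{equation}
We have $c_0(c_0-c)\leq s^2\tau$ and $\vartheta^{1-n/2}\geq1+\frac{n-2}2\tau+\frac{n(n-2)}8\tau^2$. Therefore
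\begin{equation}\label{eq:Bbound}
 \cB\leq\tau\Big[mb-(m-1)d-\frac{n(n-2)}4wc_0\tau\Big]+\frac{\beta_-^2}{s^2}.
\end{equation}

Suppose first that $\beta<0$. Then $wc_0>1$, and \eqref{eq:d} and \eqref{eq:k} give
\[
 \frac{\beta_-}{s^2}\leq\frac d{s^2}\leq w^2\tau\leq(m-1)\tau .
\]
Since $d=b+\beta_-$, \eqref{eq:Bbound} yields $\cB\leq b\tau$. This is at most $b\varepsilon/s^2$ by \eqref{eq:eps}, because $m\vartheta^{n/2}\geq m/4\geq1$.

Suppose now that $\beta\geq0$. We must show that $\cB\leq(b+d)\varepsilon/s^2$. Here $1-b\leq wc_0\leq1$, so \eqref{eq:d} and \eqref{eq:kcons} give $d\geq\frac{nb\tau}{2(2-b)}$. Using \eqref{eq:eps}, \eqref{eq:Bbound} and $1-\vartheta^{n/2}\leq n\tau/2$, we obtain
\[
 (b+d)\frac\varepsilon{s^2}-\cB\geq
 \frac{n\tau^2}2\Big[-mb+\frac{b\,(m-1+m\vartheta^{n/2})}{2-b}+\frac{n-2}2(1-b)\Big].
\]
By Lemma~\ref{lem:pinch}, $m-1+m\vartheta^{n/2}\geq m(2-b)-(1-b^2)$. So the square bracket is at least
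\[
 (1-b)\Big(\frac{n-2}2-\frac{b(1+b)}{2-b}\Big)\geq0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:monotone}
Let $\alpha=m\sqrt{2/n}$. Along the flow \eqref{eq:flow}, $\frac{\mathrm d}{\mathrm dt}(\cE-\cF)\geq0$ at every time at which $\cE\geq\cF$.
\end{proposition}

\begin{proof}
Fix such a time, and let $\rho$ and $\ell$ be as in Lemma~\ref{lem:numerical}. After multiplying time by a constant, the inward speed at this instant is
\[
 f=\frac{H+\alpha}{m\cot R+\alpha}=1+\ell(h-1)\geq1-\ell .
\]
In this proof a prime denotes the time derivative.

\emph{Step 1: first variations.} We have $R'=-\av{hf}$ and $R_0'=-\vartheta^{-m/2}\av f$. By \eqref{eq:meaning},
\[
 -\frac{\cF'}{|\Sigma|}=\vartheta\Theta\av{hf}+2wc_0\,\vartheta^{1-n/2}\av f .
\]
Let $U$ be the harmonic map attaining \eqref{eq:E}, and put $\Phi=\nu-\partial_\nu U$ on $\Sigma$. Differentiating the boundary condition $U=x$ gives $U'=-f\Phi$ on $\Sigma$. Also $|\nabla U|^2=m+|\partial_\nu U|^2$ there. Hence
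\[
 -\cE'=\int_\Sigma\big(f|\nabla U|^2-2\,\partial_\nu U\cdot U'\big)\dd\mu
 =\int_\Sigma\big(n-|\Phi|^2\big)f\dd\mu .
\]
Since $\av f=1+\ell\delta_1$ and $\av{hf}=\av f+\delta_1+\ell\delta_2$, we arrive at
\begin{equation}\label{eq:variation}
 -\frac{(\cE-\cF)'}{|\Sigma|}=P(1+\ell\delta_1)-\av{|\Phi|^2f}-\vartheta\Theta(\delta_1+\ell\delta_2).
\end{equation}

\emph{Step 2: a lower bound for $\av{|\Phi|^2f}$.} Green's formula determines two moments of $\Phi$:
\[
 \av\Phi=\av\nu=\frac{c\av x-\bar Y}s,\qquad \av{\Phi\cdot x}=-\frac{\cE}{|\Sigma|}.
\]
We compare $\Phi$ with the field $\Psi=-px-\beta_+\bar Y/s$, with which it coincides on a ball. Pointwise,
\begin{equation}\label{eq:young}
 |\Phi|^2f\geq2\Phi\cdot\Psi-|\Psi|^2-|\Psi|^2(f^{-1}-1).
\end{equation}
The two moments give
\[
 \av{2\Phi\cdot\Psi-|\Psi|^2}=\frac{2p\,\cE}{|\Sigma|}-p^2
 +\frac{\beta_+}{s^2}\Big[(2-\beta_+)|\bar Y|^2-2w\av x\cdot\bar Y\Big].
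\]
By Lemma~\ref{lem:centre}, $2w\av x\cdot\bar Y\leq wc_0(1+|\bar Y|^2)$. If $\beta>0$, the square bracket is thus at least $\beta-\varepsilon$. Using \eqref{eq:bad}, $p\geq0$ and Lemma~\ref{lem:B}, we get in all cases
\[
 \av{2\Phi\cdot\Psi-|\Psi|^2}\geq P-\cB-\frac{\beta_+\varepsilon}{s^2}\geq P-\frac{2b\varepsilon}{s^2}.
\]
Since $m\cot^2R\leq2\rho^2$, \eqref{eq:eps} now gives
\begin{equation}\label{eq:mainterm}
 \av{2\Phi\cdot\Psi-|\Psi|^2}\geq P-4b\rho^2(\delta_2+2\delta_1).
\end{equation}

\emph{Step 3: the last term of \eqref{eq:young}.} We have
\[
 |\Psi|^2=\av{|\Psi|^2}+\frac{2p\beta_+}s\,\zeta .
\]
Since $\av x\cdot\bar Y\leq c_0$, $c\leq c_0$ and $\beta_+\leq b\leq s^2$,
\begin{align*}
 s^2\av{|\Psi|^2}&\leq(w-c)^2+\beta_+\big(2(w-c)c_0+\beta_+\big)
 \leq(w-c)^2+\beta_+(2s^2-\beta_+)\\
 &\leq(w-c)^2+b(2s^2-b)=s^2(k+2)b .
\end{align*}
The last equality follows from $s^2-b=c(w-c)$. From $f\geq1-\ell$ we obtain
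\[
 |f^{-1}-1|\leq\rho\,|h-1|,\qquad
 \av{f^{-1}-1}=-\ell\delta_1+\av{(f-1)^2/f}\leq\ell\rho\,\delta_2 .
\]
By \eqref{eq:eps}, therefore,
\[
 |\av{\zeta(f^{-1}-1)}|\leq\rho c\sqrt{\delta_2(\delta_2+2\delta_1)}\leq\rho c\,(\delta_2+\delta_1).
\]
Finally $pc/s=1-b/s^2\leq1-b$. Altogether,
\begin{equation}\label{eq:error}
 \av{|\Psi|^2(f^{-1}-1)}\leq(k+2)b\ell\rho\,\delta_2+2b(1-b)\rho\,(\delta_2+\delta_1).
\end{equation}

\emph{Step 4: conclusion.} Insert \eqref{eq:young}, \eqref{eq:mainterm} and \eqref{eq:error} into \eqref{eq:variation}, and use Lemma~\ref{lem:pinch}. Since $\delta_1,\delta_2\geq0$, this gives
\begin{align*}
 -\frac{(\cE-\cF)'}{|\Sigma|}
 &\leq\delta_1\Big[(k+3)b\ell+8b\rho^2+2b(1-b)\rho-(\Theta-b)\Big]\\
 &\quad+\delta_2\Big[(k+2)b\ell\rho+4b\rho^2+2b(1-b)\rho-(\Theta-b)\ell\Big].
\end{align*}
Both brackets are nonpositive by Lemma~\ref{lem:numerical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
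Suppose that $\Omega$ is regular and that $\cE(\Omega)>\cF(\Omega)$. By Proposition~\ref{prop:monotone}, $\cE-\cF$ remains positive and nondecreasing along the flow. Hence
\[
 n|\Omega_t|\geq\cE(\Omega_t)\geq\cE(\Omega)-\cF(\Omega)>0\qquad\text{for all }t<T .
\]
This contradicts Lemma~\ref{lem:flow}, so \eqref{eq:energy} holds for regular domains.

In general, exhaust $\Omega$ by regular domains $\Omega_j$. Extending the minimizer for $\Omega_j$ by $x$ gives
\[
 \cE(\Omega)\leq\cE(\Omega_j)+n|\Omega\setminus\Omega_j|\leq\cF(\Omega_j)+n|\Omega\setminus\Omega_j| .
\]
The right side tends to $\cF(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ attain \eqref{eq:E}. Apply \eqref{eq:rayleigh} to the components of $U-\av x$ and add. By Theorem~\ref{thm:energy} and Lemma~\ref{lem:centre},
\[
 \sigma_1(\Omega)\leq\frac{\cE(\Omega)}{|\Sigma|\,(1-|\av x|^2)}
 \leq\frac{\sin^2R_0}{1-|\av x|^2}\,\sigma_1(\Omega^*)\leq\sigma_1(\Omega^*).
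\]
By Lemma~\ref{lem:centre}, the last inequality is strict unless $\Omega$ is a geodesic ball.
\end{proof}

\section{Small boundary area in every dimension}\label{sec:small}

Here $n\geq3$. We multiply linear functions by a function of the distance to the boundary. This is the method of parallel coordinates \cite{PW}, which was used in the sphere in \cite{ACCNT}. We need the following comparison of inner parallel sets, of the kind used there, and derive it from the flow. Put $D=|B(R)|-|\Omega|\geq0$, and $\varrho=R-\dist(\cdot,\Sigma)$ on $\Omega$. The inradius is at most $R_0$, so $\varrho\geq0$.

\begin{lemma}\label{lem:parallel}
A convex domain satisfies $|\{\varrho<t\}|\geq|B(t)|-D$ for $0<t\leq R$.
\end{lemma}

\begin{proof}
By approximation from inside we may assume that $\Omega$ is regular. Rescale time in \eqref{eq:flow} so that the speed is $1+H/\alpha$, and let $\Omega_t$ be empty after the final time. The speed is at least $1$, so $\Omega_{R-t}\subset\{\varrho<t\}$.

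The area decreases at rate at least $\int H\dd\mu$. This has two consequences. First, by Theorem~\ref{thm:MS}, the radius of the ball with the same boundary area decreases at rate at least $1$. Second, the time integral of $\int H\dd\mu$ is at most $|\Sigma|$. Integrating the speed, we get
\[
 |\Omega|-|\Omega_{R-t}|\leq|B(R)|-|B(t)|+|\Sigma|/\alpha .
\]
Now let $\alpha\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $e$ from Lemma~\ref{lem:centre} as the origin, and let $x^\perp=x-(x\cdot e)e$. Then $|x^\perp|=\sin r$ and $\av{x^\perp}=0$. Define
\[
 F(t)=\frac{s\,\varphi(t)}{\varphi(R)\sin t},\qquad W=(F')^2+nF^2,\qquad U=F(\varrho)\,x^\perp .
\]
By \eqref{eq:meaning} and Lemma~\ref{lem:k}, $F$ and $F'/F$ are nonnegative and nondecreasing, so $W'\geq0$. Moreover $W(R)=p^2+n$, and $W(0)\geq nc^2$ because $F(0)=(w+mc)/n\geq c$. Since $U=x^\perp$ on $\Sigma$, the components of $U$ are admissible in \eqref{eq:rayleigh}.

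We have $\Delta x^\perp=-nx^\perp$ and $|\nabla x^\perp|^2=n-\sin^2r$. Integration by parts gives
\begin{align*}
 \int_\Omega|\nabla U|^2\dd v
 &=\int_\Omega\big(W(\varrho)\sin^2r+n-(n+1)\sin^2r\big)\dd v\\
 &=\int_\Omega\big(n-(1-p^2)\sin^2r\big)\dd v-\int_0^RW'(t)\int_{\{\varrho<t\}}\sin^2r\dd v\dd t .
\end{align*}
For the ball $B(R)$ the components of $U$ are eigenfunctions, and this expression equals $\sigma(R)s^2|\Sigma|$. Among subsets of the hemisphere, $B(t)$ minimizes the integral of $\sin^2r-\sin^2t$. So Lemma~\ref{lem:parallel} gives
\[
 \int_{\{\varrho<t\}}\sin^2r\dd v\geq\int_{B(t)}\sin^2r\dd v-s^2D .
\]
Write $g=\sin^2r-s^2$, and $[u]=\int_\Omega u\dd v-\int_{B(R)}u\dd v$ for a function $u$. Subtracting the value for the ball, we obtain
\[
 \int_\Omega|\nabla U|^2\dd v-\sigma(R)s^2|\Sigma|\leq-\big(n(1-s^4)-s^2\big)D-(1-p^2)[g].
\]
The last term is nonpositive, since $[g]\geq0$ and $p\leq\tan R\leq1$. On the other hand, Lemma~\ref{lem:weighted} gives
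\[
 \int_\Sigma|U|^2\dd\mu-s^2|\Sigma|\geq[\Gamma]-2scD,\qquad
 \Gamma:=\sin2r-\sin2R+m\,g_+\cot r .
\]
Since $\sigma(R)sc=wc\leq1$, we conclude that
\begin{equation}\label{eq:small}
 \int_\Omega|\nabla U|^2\dd v-\sigma(R)\int_\Sigma|U|^2\dd\mu
 \leq-\big(n(1-s^4)-s^2-2\big)D-\sigma(R)[\Gamma].
\end{equation}
Under either hypothesis of the theorem, $n(1-s^4)-s^2-2>0$.

It remains to prove $[\Gamma]\geq0$. As $\Omega$ is star-shaped about $e$, it suffices to show that
\[
 G(r)=\int_R^r\Gamma(t)\sin^mt\dd t\geq0\qquad\text{for }0\leq r\leq\pi/2 .
\]
For $r\leq R$ this holds because $\Gamma\leq0$ on $[0,R]$. For $r>R$ we have
\[
 \Gamma=g\,\big(2\cot(r+R)+m\cot r\big),
\]
where $g>0$ and the second factor is decreasing. So the minimum of $G$ on $[R,\pi/2]$ is attained at an endpoint. We have $G(R)=0$ and
\[
 G(\pi/2)=c^2-2sc\int_R^{\pi/2}\sin^mt\dd t .
\]
The integral is at most $\pi/4<\sqrt3/2$ for $n\geq3$, and at most $5\pi/32<1/2$ for $n\geq7$. Hence $G(\pi/2)\geq0$ under either hypothesis.

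Thus \eqref{eq:small} and \eqref{eq:rayleigh} give $\sigma_1(\Omega)\leq\sigma(R)$. Equality forces $D=0$, and then $\Omega$ is a geodesic ball by the isoperimetric inequality.
\end{proof}

\end{document}
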